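\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\title[The high activation energy limit on a fixed grid]{The high activation energy limit on a fixed grid:\\ an error estimate through the singularities of the front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an error estimate for the free boundary problem of equidiffusional
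flames that requires neither symmetry nor regularity of the front. It concerns an
explicit nearest-neighbour scheme on a fixed grid of size $h$, in any dimension,
which does not resolve the reaction layer. On every bounded time interval, and for
every layer width $\ve\le h$, the discrete solution lies between the two exact solutions
whose data are shifted by $h$ times a power of $\log(1/h)$. Hence the scheme converges
with order one, up to the logarithm, for starshaped data and for almost every vertical
translate of a given datum, whatever changes of topology take place. The main tool is a
lower bound for the Hessian, valid on the grid and in the continuum, which shows that
the truncation errors are controlled linearly by the deficit in the gradient bound.
\end{abstract}

\maketitle

\section{Introduction}

When heat and reactant diffuse at the same rate, the thermo-diffusive model of a premixed
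flame \cite{BL} can be written as
\begin{equation}\label{Pe}\tag{$P_\ve$}
u^\ve_t=\Delta u^\ve-(u^\ve+\ve w_0)\,\frac1{\ve^2}f\Big(\frac{u^\ve}\ve\Big),\qquad
\partial_tw_0=\Delta w_0 .
\end{equation}
Here $u^\ve$ measures the temperature downwards from a reference value, $\ve w_0$ is the excess
of enthalpy, $Y^\ve=u^\ve+\ve w_0\ge0$ is the reactant, and $1/\ve$ plays the role of the
activation energy. The rate $f$ vanishes on $[1,\infty)$, so that $\{u^\ve>\ve\}$ is the
fresh region. As $\ve\to0$ one is led to
\begin{equation}\label{P}\tag{$P$}
u_t=\Delta u\ \text{ in }\{u>0\},\qquad |\nabla u|=Q\ \text{ on }\partial\{u>0\},
\end{equation}
where $Q=\sqrt{2M(w_0)}$ and $M(W)=\int_{-W}^1(s+W)f(s)\,ds$.

This limit was studied by Caffarelli and V\'azquez \cite{CV} for $w_0=0$ and by Fern\'andez
Bonder and Wolanski \cite{FBW1} in general. Smooth fronts do not stay smooth: they collide,
and pockets of fresh gas split or disappear (see \cite{GHV,Weiss,LMZ} for the analysis of
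singularities). The limit is unique under geometric conditions on the data
\cite{LVW,Petrosyan,Kim,FBW2}, but not always \cite{PY}.

The closest earlier work, and our starting point, is that of Fern\'andez Bonder \cite{FB}. It
gives a rate for the singular limit when the data are starshaped and \eqref{P} has a regular
classical solution. For regular \emph{radial} solutions it also gives an error estimate for a
scheme whose mesh has size $h_f\ll\ve$ around the front. That bound contains
$\ve\log(1/\ve)+h_f/\ve$, so it is never smaller than $\sqrt{h_f}$. Discrete estimates without
symmetry, unbounded fresh regions, and rates for non-classical limits are listed there as open.

We obtain an estimate that covers these situations. The scheme is
\begin{equation}\label{S}\tag{S}
\frac{U^{n+1}-U^n}\tau=\Delta_hU^n+\frac1h\,\chi\Big(\frac{U^{n+1}}h\Big)\big(|\nabla_hU^n|-Q\big)
\qquad\text{on }h\mathbb Z^N,
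\end{equation}
with central differences, $\tau=h^2/(2N+1)$, and a fixed function $\chi$ that vanishes on
$[0,\infty)$. The approximation of $u$ is $U^+$. Let $g\in W^{2,\infty}(\R^N)$ satisfy
$|\nabla g|\le Q$ where $g\le0$, let $U^0=g$, and let $u^\ve_\pm$ be the solutions of \eqref{Pe}
with initial reactant $(g\pm\delta)^+$. Our main result (Theorem~\ref{thm:main}) gives, for small $h$,
\begin{equation}\label{eq:intro}
(u^\ve_--\ve)^+\le U^+\le(u^\ve_+-\ve)^+\quad\text{in }\R^N\times[0,T],
\qquad \delta=h\log^{26}\frac1h,\quad 0<\ve\le h .
\end{equation}
Nothing is assumed about the evolution. It follows that, for almost every vertical translate of
$g$, both the temperature and the fresh region are approximated in $L^1_{\rm loc}$ with error
$O(\delta)$ (Corollary~\ref{cor:ae}). For starshaped data no translate is needed, and the
estimate includes the extinction time (Corollary~\ref{cor:star}).

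Let us explain the proof for $Q=1$. If $v$ is caloric where it is positive and $|\nabla v|\le1$,
then $(v-d)^+$ is a supersolution of \eqref{P}, smooth at the scale $d$. Its free boundary
condition holds with a margin given by the \emph{deficit} $P=1-|\nabla v|^2$. On the grid this
condition is perturbed by $h^2|\nabla^3v|$, and interior estimates bound the perturbation
by $h^2/d^2$. Balancing this with $d$ suggests the order $2/3$. We show that, up to logarithms,
\begin{equation}\label{eq:heur}
|\nabla^jv|\lesssim P\,v^{1-j}\qquad(2\le j\le6)
\end{equation}
for a slightly enlarged deficit. So the margin is large precisely where the solution is rough,
and it absorbs the truncation error as soon as $d/h$ exceeds a power of $\log(1/h)$. No
description of the singularities is needed. Estimate \eqref{eq:heur} comes from a lower bound
for the Hessian, modelled on
\begin{equation}\label{eq:model}
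2v\,\nabla^2v+(1-|\nabla v|^2)\,I\ge0 .
\end{equation}
We prove it for the discrete solution as well. The argument is therefore symmetric: each of
the two solutions is turned into a supersolution of the other problem, and no subsolution
has to be constructed.

Several ingredients have a history. The scheme is motivated by the equation that one obtains
by inverting the inner profile in \eqref{Pe}. For phase field models this change of unknown is
the nonlinear preconditioning of Glasner \cite{Glasner}. Some such device is needed when the
layer is not resolved, because direct lattice versions of the Bernoulli problem pin the front
\cite{FS}. Our gradient bounds are of Modica type \cite{Modica}. Inequality \eqref{eq:model} is
in the spirit of the estimates of Li and Yau \cite{LY} and Hamilton \cite{Hamilton}, and its
proof uses the gradient terms in Andrews' maximum principle for tensors \cite{Andrews}.
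Composing a supersolution with the inner profile goes back, for this problem, to
\cite{Petrosyan,FB}, and the passage to almost every translate is borrowed from the level set
method \cite{ES}. For other nonconvex problems, monotone schemes are known to converge in the
presence of singularities \cite{BS,NV}, in some cases with an algebraic rate
\cite{Deckelnick,CS}. We know of no earlier error estimate for \eqref{P} beyond the first
singular time.

Sections~\ref{sec:layer} and \ref{sec:method} contain the gradient bounds for \eqref{Pe} and for
the scheme. The Hessian bound is proved in Section~\ref{sec:hess}, and the error estimate in
Section~\ref{sec:conv}.

\section{The reaction layer}\label{sec:layer}

\subsection{Setting}
Let $N\ge1$ and $T>0$. We assume throughout:
\begin{itemize}
\item[(F)] $f$ is Lipschitz and nonincreasing, positive and $C^\infty$ on $(-\infty,1)$, and zero
on $[1,\infty)$;
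\item[(W)] $w_0$ is caloric in $\R^N\times[0,\infty)$, bounded with all its derivatives, and
$\inf w_0>-1$;
\item[(G)] $g\in W^{2,\infty}(\R^N)$ and $|\nabla g|\le Q(\cdot,0)$ on $\{g\le0\}$.
\end{itemize}
An example is $f(s)=(1-s)^+$. Since $M''(W)=f(-W)$, the function $Q$ has bounded derivatives and
$\inf Q>0$. Let $\bar Q=\sup Q$. If $g(x)>0$ is small and $|\nabla g(x)|\ge\inf Q$, then $g$
vanishes within a distance $Cg(x)$ of $x$. Hence
\begin{equation}\label{eq:g}
|\nabla g|\le Q(\cdot,0)+Cg^+ .
\end{equation}

The constants $c,C>0$ depend only on $N,f,w_0,T$ and a bound for $\|g\|_{W^{2,\infty}}$, and
$A\simeq B$ means $cB\le A\le CB$. We always take $0<\ve\le h$, with $h$ small in terms of the
same quantities, and write
\[
\ell=\log(1/h),\qquad L=\ell^2,\qquad\cH=\partial_t-\Delta,\qquad r^\pm=\max\{\pm r,0\}.
\]
The symbol $o(\cdot)$ refers to $h\to0$, and $O(h^\infty)$ means $O(h^m)$ for every $m$.

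In terms of the reactant, \eqref{Pe} is
\begin{equation}\label{eq:Y}
\cH Y+\ve^{-1}b(Y/\ve,w_0)=0,\qquad b(\vartheta,W)=\vartheta f(\vartheta-W).
\end{equation}
We consider nonnegative bounded solutions with continuous data. As $b$ is Lipschitz for
$\vartheta\ge0$, the comparison principle holds.

\subsection{The inner profile}
Let $B(\vartheta,W)=\int_0^\vartheta b(r,W)\,dr$, which equals $M(W)$ for $\vartheta\ge1+W$, and
let $\pi=\sqrt{B/M}$. Define $\Theta(\xi,W)>0$ by $\Theta_\xi=\pi(\Theta,W)$ and $\Theta=\xi$ for
$\xi\ge1+W$. Then $2M\Theta_{\xi\xi}=b(\Theta,W)$. The next lemma is an undamped variant of
\cite[Lemma~3.1]{FB}.

\begin{lemma}[Inner profile]\label{lem:profile}
For $\inf w_0\le W\le\sup w_0$, the function $\Theta$ is of class $C^2$ and
$\xi^+\le\Theta\le\max\{\xi,1+W\}$. For $\xi\le0$ we have $\Theta\le Ce^{c\xi}$ and
$\Theta_\xi\le C\Theta_{\xi\xi}$. For all $\xi$,
\[
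|\Theta_W|\le C,\qquad|\Theta_{\xi W}|\le C(1+\xi^-)\Theta_{\xi\xi},\qquad
|\Theta_{WW}|\le C\Theta_\xi+C(1+\xi^-)^2\Theta_{\xi\xi}.
\]
\end{lemma}

\begin{proof}
Let $0<\vartheta<1+W$. We have $B=\vartheta^2\int_0^1rf(r\vartheta-W)\,dr$, and
$B_{WW}=\vartheta f'(\vartheta-W)-f(\vartheta-W)+f(-W)$ is bounded. Hence $\pi\simeq\vartheta$,
$\pi_\vartheta\simeq f(\vartheta-W)$ and $|\pi_W|+|\pi_{WW}|\le C\pi$. Together with $\pi\le1$, this
gives the bounds that do not involve derivatives in $W$. Since $f$ is nonincreasing, both $M-B$ and
\[
\partial_W(M-B)=\vartheta f(\vartheta-W)+\int_\vartheta^\infty f(r-W)\,dr
\]
are $O(f(\vartheta-W))$, so $|\pi_W|\le C\pi\pi_\vartheta$. The inverse of $\Theta$ is
$\xi(\vartheta,W)=\bar\xi-\int_\vartheta^{\bar\xi}dr/\pi$, where $\bar\xi=1+\sup w_0$. It is of
class $C^2$ by dominated convergence, and $|\xi_W|+|\xi_{WW}|\le C(1+\xi^-)$. The remaining bounds
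follow from $\Theta_{\xi\xi}=\pi\pi_\vartheta$ and
\[
\Theta_W=-\xi_W\pi,\qquad\Theta_{\xi W}=\pi_W-\xi_W\pi\pi_\vartheta,\qquad
\Theta_{WW}=-\xi_{WW}\pi-2\xi_W\pi_W+\xi_W^2\pi\pi_\vartheta.\qedhere
\]
\end{proof}

Let $Z\ge-1$ be smooth and $\bar Y=\ve\Theta(Z/\ve,w_0)$. At points where $|\nabla Z|\le Q$ or
$Z>\bar\xi\ve$, the lemma and $\cH w_0=0$ give
\begin{equation}\label{eq:basic}
\begin{aligned}
\cH\bar Y+\tfrac1\ve b(\bar Y/\ve,w_0)
&=\Theta_\xi\cH Z+\tfrac1\ve\Theta_{\xi\xi}(Q^2-|\nabla Z|^2)
-2\Theta_{\xi W}\nabla Z\cdot\nabla w_0-\ve\Theta_{WW}|\nabla w_0|^2\\
&\ge\Theta_\xi(\cH Z-C\ve)+\tfrac1\ve\Theta_{\xi\xi}\big(Q^2-|\nabla Z|^2-C\ve-CZ^-\big).
\end{aligned}
\end{equation}

\subsection{A gradient bound}
The datum $g^+$ is not adapted to the layer, so we replace it by a slightly smaller one.

\begin{lemma}[Gradient bound]\label{lem:modica}
There is a solution $Y\ge0$ of \eqref{eq:Y} such that $g^+-Ch\ell\le Y(\cdot,0)\le g^+$, the
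difference $Y(\cdot,0)-g$ is constant on $\{Y(\cdot,0)\ge Ch\}$, and
$|\nabla Y|\le Q+C(Y+h\ell)$.
\end{lemma}

\begin{proof}
Take the datum $Y_0=\ve\big(\Theta((g-C_1h\ell)/\ve,w_0)-h\big)^+$. For large $C_1$ it vanishes where
$g\le0$, and it is $1$-Lipschitz as a function of $g$. This gives the first two assertions. By
\eqref{eq:g}, $Q\Theta_\xi=\sqrt{2B}$ and $|\Theta_W|\le C$,
\[
\tfrac12|\nabla Y_0|^2\le B(Y_0/\ve,w_0)+C(Y_0+h\ell).
\]
Let $\varphi$ be smooth and concave, with $\varphi(0)=Kh\ell$, $K\le\varphi'\le CK$, and
$\varphi''=-K/\ve$ on $[0,\bar\xi\ve]$. For large $K$ the function
$F=\frac12|\nabla Y|^2-B(Y/\ve,w_0)-\varphi(Y)$ is nonpositive at $t=0$. It suffices to show that
it remains so. We only use the bounds
\[
B\ge c\min\{1,\vartheta\}^2,\qquad|B_W|\le C\min\{1,\vartheta\}^2,\qquad|B_{WW}|\le C,\qquad
|b_W|\le C\vartheta\mathbf 1_{\{\vartheta\le\bar\xi\}}.
\]
They persist under one-sided mollification of $f$, so we may assume that $f$ is smooth. With
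$R=b/\ve\ge0$,
\begin{align*}
\cH F&=-|\nabla^2Y|^2+R^2+\varphi'R+\tfrac1\ve b_W\nabla w_0\cdot\nabla Y+\varphi''|\nabla Y|^2
+B_{WW}|\nabla w_0|^2,\\
\nabla F&=\nabla^2Y\,\nabla Y-(R+\varphi')\nabla Y-B_W\nabla w_0 .
\end{align*}
Where $F>0$ we have $|\nabla Y|\ge c\min\{1,Y/\ve\}$, so the term with $\varphi''$ absorbs the
term with $b_W$. Moreover, the second derivative of $Y$ in the direction of $\nabla Y$ is
$R+\varphi'+O(1)+\nabla F\cdot\nabla Y/|\nabla Y|^2$. Therefore, on $\{F>0\}$,
\[
\cH F+\mathbf c\cdot\nabla F\le-(R+\varphi'-C)^2+R^2+\varphi'R+C\le0
\]
for large $K$, with a field $\mathbf c$ that is bounded for fixed $\ve$ and $h$. The maximum
principle gives $F\le0$.
\end{proof}

\section{The numerical method}\label{sec:method}

\subsection{A monotone explicit scheme}
Let $\theta=1/(2N+1)$ and $\tau=\theta h^2$. The operator $\cA=I+\tau\Delta_h$ takes the mean over a
node and its $2N$ neighbours, and $\nabla_h$ is the central difference gradient. We choose
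$\chi(r)=r^-/(\bar Q+r^-)$. Then \eqref{S} reads
\begin{equation}\label{eq:S}
U^{n+1}=\cA U^n+\theta h\,\chi(U^{n+1}/h)\,\zeta^n,\qquad\zeta^n=|\nabla_hU^n|-Q(\cdot,n\tau).
\end{equation}
We extend $U$ as a constant on each cell $(x+[0,h)^N)\times[n\tau,(n+1)\tau)$, and write
$\cH_hV=(V(\cdot,t+\tau)-\cA V(\cdot,t))/\tau$.

\begin{lemma}[Discrete comparison principle]\label{lem:comp}
Equation \eqref{eq:S} determines $U^{n+1}(x)$ as a nondecreasing function of the values of $U^n$ on
the stencil of $x$. If $U^n\le Z^n$ on that stencil and $Z$ satisfies \eqref{eq:S} at $x$ with
$\ge$ in place of $=$, then $U^{n+1}(x)\le Z^{n+1}(x)$.
\end{lemma}

\begin{proof}
Consider $r-\cA U^n-\theta h\chi(r/h)\zeta^n$. Its derivative in $r$ is at least $1-\theta$, because
$-1/\bar Q\le\chi'\le0$ and $\zeta^n\ge-\bar Q$. It is nonincreasing in each value of $U^n$, because
that value has weight $\theta$ in $\cA$, and the last term is $\theta/2$-Lipschitz in it.
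\end{proof}

If $\cA U^n\ge0$ then $U^{n+1}=\cA U^n$. Otherwise $U^{n+1}$ is the negative root of a quadratic
equation. In particular the scheme is explicit and $U\le\sup(U^0)^+$. For constant $Q$, every
affine function with slope $Q$ is an exact solution, whatever its direction and its position
relative to the grid.

\subsection{A discrete gradient bound}

\begin{lemma}[Discrete gradient bound]\label{lem:dgrad}
If $U^0=g$ then, for $n\tau\le T+1$,
\[
|U^n(x+he_i)-U^n(x)|+|U^{n+1}(x)-U^n(x)|\le Ch,
\]
and $|\nabla_hU^n|\le Q+C(U^n+h)$ where $U^n\ge0$.
\end{lemma}

\begin{proof}
Suppose that $\zeta^{n+1}(x)>0$, and let $e$ be the direction of $\nabla_hU^{n+1}(x)$. Applying
$e\cdot\nabla_h$ to \eqref{eq:S} we get, at $x$,
\begin{equation}\label{eq:rec}
\zeta^{n+1}\le\cA\zeta^n+\theta h\,e\cdot\nabla_h\big(\chi(U^{n+1}/h)\,\zeta^n\big)+Ch^2 .
\end{equation}
The values of $\zeta^n$ have nonnegative coefficients on the right. Their sum is
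$1+\theta h\,e\cdot\nabla_h\chi(U^{n+1}/h)$, which is at most $1$ because $\chi$ is nonincreasing.
Hence $\zeta^n\le C$ and $U^{n+1}=\cA U^n+O(h)$. The difference $F^n=U^n(\cdot+he_i)-U^n$ then satisfies
$F^{n+1}=\cA F^n+O(h)$ and $F^n(x)+F^n(x-he_i)=O(h)$. So
$\sup|F^{n+1}|\le(1-2\theta)\sup|F^n|+Ch$, and the first assertion follows.

For large constants $A,K,K_1$, chosen in this order, let
\[
\varphi(r)=K_1h+\begin{cases}K\log(1+r+Ah),&r\ge-Ah,\\-Kh\,(r+Ah),&r\le-Ah,\end{cases}
\qquad\psi(r)=\chi(r/h)\varphi(r).
\]
We prove by induction that $\zeta^n\le\varphi(U^{n+1})$, which implies the second assertion. For
$n=0$ this follows from \eqref{eq:g}. In the inductive step we may assume $\zeta=\zeta^{n+1}(x)>0$.
Write $U=U^{n+1}$, so that $|\nabla_hU|=Q+\zeta$ and $0\le U^{n+2}-\cA U\le\theta h\zeta$ at $x$. Let $J$ be
the smallest interval that contains $U^{n+2}(x)$ and the values of $U$ on the stencil. Its length is at
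most $Ch$. By \eqref{eq:rec},
\[
\zeta-\varphi(U^{n+2})\le\big[\cA\varphi(U)-\varphi(U^{n+2})\big]+\theta h\,(Q+\zeta)\sup_J\psi'+Ch^2 .
\]
On $[-2Ah,0)$ we have $\psi'\le K-c_AK_1<0$, with $c_A>0$. There are three cases.
\begin{itemize}
\item If $J\subset[-Ah,\infty)$, then $\psi'\le0$, and $\varphi$ is increasing with $\varphi''\le-cK$
on $J$. Since $|\nabla_hU|\ge c$, the bracket is at most $-cKh^2$.
\item If $J\subset(-\infty,-Ah]$, the bracket is at most $K\theta h^2\zeta$ and $\psi'\le-Kh\chi(-A)$.
For large $A$, $\chi(-A)$ is close to $1$ and the first two terms add up to at most $-cKh^2$.
\item If $-Ah\in J$, then $J\subset[-2Ah,0)$. The bracket is at most $CKh$, and for large $K_1$ the
second term is less than $-2CKh$.
\end{itemize}
In each case the right-hand side is negative.
\end{proof}

\section{A Hessian bound, and the size of the truncation errors}\label{sec:hess}

\subsection{Setting}
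We treat two cases at once.
\begin{itemize}
\item[(c)] $Y$ is the solution given by Lemma~\ref{lem:modica}, and $(\cH_*,\nabla_*)=(\cH,\nabla)$.
\item[(d)] $Y=U^+$, where $U$ solves \eqref{S} with $U^0=g$, and $(\cH_*,\nabla_*)=(\cH_h,\nabla_h)$.
\end{itemize}
In both cases $0\le Y\le C$ for $t\le T+1$, $\cH_*Y=0$ where $Y\ge Ch$, and there is $C_0\ge1$ such that
$|\nabla_*Y|\le Q+C_0Y$ where $Y\ge hL$. Also
\begin{equation}\label{eq:holder}
|Y(x,t)-Y(x',t')|\le C\big(|x-x'|+|t-t'|^{1/2}+h\big).
\end{equation}
For $t=t'$ this has been proved. In general, mollify $Y$ in $x$ at the scale
$r=h+|t-t'|^{1/2}$, which changes it by $O(r)$. While the mollified function exceeds $Cr$ it
solves the heat equation, so it varies in time at a rate at most $C/r$. In case (d), moreover, no single step
changes it by more than $Ch$. This gives \eqref{eq:holder}.

Let $v$ be obtained by averaging $Y$ ten times over the boxes $(x,t)+[0,h)^N\times[0,\tau)$. We denote
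by $D^j$ any derivative $\partial_x^\alpha\partial_t^m$ with $|\alpha|+2m=j$. For $j\le10$, $D^jv$ is
an average of the corresponding difference quotient of $Y$. Thus $|v-Y|\le Ch$ and
$|D^jv|\le Ch^{1-j}$ for $1\le j\le10$. Where $v\ge2hL$, we have $\cH_*v=0$ and, for every unit vector $e$,
\[
\eta_e:=Q+3C_0v-e\cdot\nabla_*v\ge C_0v .
\]
A point $X=(x,t)$, with $t\le T$ and $r=v(X)$, is called \emph{late} if $t\ge r^2/L$ and \emph{early} if
$t\le r^2/L$. We associate with it the box
\[
\cB(X)=\{(x',t'):\ |x'-x|\le r/L,\ |t'-t|\le(r/L)^2,\ t'\ge0\}
\]
and the \emph{stencil box} $\{|x'-x|\le h,\ 0\le t'-t\le\tau\}$. For a smooth $F$, the
errors $(\nabla_h-\nabla)F$ and $(\cH_h-\cH)F$ at $X$ are bounded by the suprema of $Ch^2|D^3F|$ and
$Ch^2|D^4F|$ on the stencil box.

\subsection{Interior estimates}
Let $(G_t,\partial)$ stand for $e^{t\Delta}$ and a space derivative, or for $\cA^{t/\tau}$ and a
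difference quotient in space. In the second case times are rounded to multiples of $\tau$. For bounded $F$,
\begin{equation}\label{eq:kernel}
\|\partial G_tF\|_\infty\le\frac C{\sqrt t}\|F\|_\infty,\qquad
|\partial G_tF|\le\frac{C\ell}{\sqrt t}\,G_t|F|+O(h^\infty)\|F\|_\infty\quad\text{if }t\ge h^2L^2 .
\end{equation}
For the Gaussian kernel, split at $|x|=\ell\sqrt t$. For the random walk of $n=t/\tau$ steps,
condition on which steps belong to $\{0,he_i\}$ and on the values of the others. If there are $m$
such steps, their sum is binomial with parameters $(m,\frac12)$, and $m\ge\theta n$ outside an event of
probability $e^{-cn}$. The differences of consecutive binomial weights have total mass at most $C/\sqrt m$.
When $n\ge L^2$, the ratio of consecutive weights is $1+O(\ell/\sqrt n)$ within $\ell\sqrt n$ of the mean,
and the remaining mass is $O(e^{-c\ell^2})=O(h^\infty)$. This proves \eqref{eq:kernel}.

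\begin{lemma}[Interior estimates]\label{lem:local}
Let $r=v(X)\ge hL^4$. If $X$ is late, then in $\cB(X)$, for $1\le j\le6$,
\[
\eta_e\simeq\eta_e(X),\qquad|D^jv|\le C(L/r)^{j-1},\qquad|D^j(e\cdot\nabla_*v)|\le C(L/r)^j\eta_e(X).
\]
If $X$ is early, then $|D^jv(x',t')|\le C(t'+h^2)^{1-j/2}$ in $\cB(X)$, for $2\le j\le6$.
\end{lemma}

\begin{proof}
By \eqref{eq:holder}, in the cylinder $\{|x'-x|\le cr,\ |t'-t|\le2r^2/L,\ t'\ge0\}$ we have $\cH_*Y=0$ and
\[
\eta:=Q(X)+2C_0r-e\cdot\nabla_*Y\ge C_0r/2 .
\]
Brownian motion, or the walk, travels a distance $cr/2$ within a time $2r^2/L$ with probability
$O(h^\infty)$. If $X$ is late, take $t_1=r^2/(2L)$. Then, in the double of $\cB(X)$,
\[
\eta(\cdot,t')=G_{t_1}\eta(\cdot,t'-t_1)+O(h^\infty)=G_{t_1}|\eta|(\cdot,t'-t_1)+O(h^\infty),
\]
and the first identity may be differentiated. Split $G_{t_1}$ into $j$ factors and apply
\eqref{eq:kernel} to each. Since $\eta\ge h$, we get $|\partial^j\eta|\le C(L/r)^j\eta$. In the same way
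$|\partial^jY|\le C(L/r)^{j-1}$. Time derivatives are given by the equation. In particular $\eta$ varies
by a bounded factor in the doubled box, and the claims follow by averaging.

If $X$ is early, then in the doubled box $Y=G_{t'}g+\mathrm{const}+O(h^\infty)$, with derivatives, where $g$
is replaced by its samples in case (d). Use $|\partial^2g|\le C$ and the first bound in
\eqref{eq:kernel} when $t'\ge h^2$, and the averaging when $t'\le h^2$.
\end{proof}

\subsection{The basic identity}
Let $z$ be a smooth solution of
\begin{equation}\label{eq:z}
\cH z=k(z)|p|^2+\mathbf b\cdot p+F,\qquad p=\nabla z,
\end{equation}
where $\mathbf b(x,t)$ has bounded derivatives. Let $\Lambda=\Lambda(z)$, and set
\[
P_0=1-|p|^2,\qquad S_0=\Lambda P_0I+\nabla^2z,\qquad\mu=\Lambda'+2\Lambda^2,\qquad
\cM=\cH-(2kp+\mathbf b)\cdot\nabla .
\]
For a constant unit vector $e$ and a symmetric matrix field $S$, with $S_{ee}=S(e,e)$, define
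\begin{multline*}
\cN[S]=\cM S_{ee}+8\Lambda\big[(\partial_eS)(e,p)-p\cdot\nabla S_{ee}\big]-(8\Lambda^2+4\mu)S(p,p)\\
+(16\Lambda^2-4k')\,p_e\,S(e,p)-k'|p|^2S_{ee}.
\end{multline*}

\begin{lemma}\label{lem:identity}
Assume that $k\ge0$, $k'\le0$, $k''\ge0$, $\Lambda>0$, $\Lambda'\le0$ and $\mu\ge0$.
\begin{enumerate}
\item If $S\ge0$ near a point $X$ up to the time of $X$, and $S(X)e=0$, then $\cN[S]\le0$ at $X$.
\item At points where $|p|\le1$,
\[
\cN[S_0]\ge2\Lambda|\nabla^2z|^2+(-\mu'-8\Lambda\mu)P_0|p|^2-\mathcal R,
\]
where $\mathcal R=|\Lambda'F|+2\Lambda|\nabla F|+|F_{ee}|+C(1+\Lambda+|\nabla^2z|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At $X$ we have $\partial_tS_{ee}\le0$ and $\nabla S_{ee}=0$, and the second derivatives of $S_{ee}$ in
directions orthogonal to $e$ are nonnegative. Freeze $\Lambda$ and $p$ at $X$, and evaluate
$S(x+\sigma e,t)$ on the vector $e-2\Lambda\sigma p$. The result has a minimum at $\sigma=0$, so
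\[
\partial_e^2S_{ee}-8\Lambda(\partial_eS)(e,p)+8\Lambda^2S(p,p)\ge0 .
\]
Hence $\cN[S]\le-4\mu S(p,p)\le0$.

(2) From \eqref{eq:z} we get $\cM z=-k|p|^2+F$ and
\begin{align}
\cM P_0&=2|\nabla^2z|^2-2k'|p|^4-2p\cdot\nabla F+O(1),\label{eq:MP}\\
\cM z_{ee}&=2k|\nabla z_e|^2+k'\big(4p_e\nabla^2z(e,p)+|p|^2z_{ee}\big)+k''|p|^2p_e^2+F_{ee}
+O(1+|\nabla^2z|).\notag
\end{align}
Substituting $\nabla^2z=S_0-\Lambda P_0I$ in $\nabla P_0=-2\nabla^2z\,p$ gives
\begin{align*}
\nabla(\Lambda P_0)&=\mu P_0\,p-2\Lambda S_0p,\\
\cM(\Lambda P_0)&=\Lambda\cM P_0+\Lambda'P_0\cM z-\mu'P_0|p|^2+4\Lambda'S_0(p,p).
\end{align*}
By the symmetry of the third derivatives of $z$,
\begin{align*}
(\partial_eS_0)(e,p)-p\cdot\nabla(S_0)_{ee}&=p_e\,\partial_e(\Lambda P_0)-p\cdot\nabla(\Lambda P_0)\\
&=-\mu P_0(|p|^2-p_e^2)+2\Lambda S_0(p,p)-2\Lambda p_eS_0(e,p).
\end{align*}
Make the same substitution in the term of $\cM z_{ee}$ that contains $k'$, and add. All the terms that contain
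$S_0$ cancel. Up to an error bounded by $\mathcal R$, what remains of $\cN[S_0]$ is
\begin{multline*}
2\Lambda|\nabla^2z|^2-\mu'P_0|p|^2-8\Lambda\mu P_0(|p|^2-p_e^2)\\
+k\big(2|\nabla z_e|^2-\Lambda'P_0|p|^2\big)-k'\Lambda\big(2|p|^4+P_0(4p_e^2+|p|^2)\big)+k''|p|^2p_e^2 .
\end{multline*}
The second line is nonnegative.
\end{proof}

For a caloric $z$ and $\Lambda=1/(2z)$ one has $\mu=0$, and $S_0\ge0$ is inequality \eqref{eq:model}. We
now perturb both $z$ and $\Lambda$, to make room for the data, for the variation of $Q$, and for the grid.

\subsection{The estimate}
On $\{v\ge hL^4\}$ define, with $\alpha=1-1/\ell$,
\[
y=\frac vQ,\qquad q(y)=1+Ly^\alpha,\qquad z=\int_0^y\frac{dr}{q(r)},\qquad
a=\frac{\nabla_*v-y\nabla Q}{Qq},\qquad P=1-|a|^2 .
\]
Thus $a-p=(\nabla_*v-\nabla v)/(Qq)$. Since $y^\alpha\simeq y$ for $h\le y\le C$,
\begin{equation}\label{eq:sizes}
1-a\cdot e\simeq\frac{\eta_e+Lv}{1+Lv},\qquad
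z\simeq\frac{\log(1+Lv)}L=o\Big(\frac1\ell\Big),\qquad P\ge c\min\{1,Lv\}\ge c\,\ell z .
\end{equation}
The function $z$ solves \eqref{eq:z} with $k=q'(y)$, $\mathbf b=2\nabla Q/Q$ and $F=E_0+E$, where
\[
E_0=-\frac{\cH Q}Q\,\frac yq,\qquad E=\frac{\cH v}{Qq}.
\]
We have $0\le k\le CL$, $k'=qq''\le0$ and $k''=qq''\big(q'-(2-\alpha)q/y\big)\ge0$. As a function of $z$,
$y/q$ has first derivative in $[0,1]$ and second derivative $O(L)$. Hence
\begin{equation}\label{eq:E0}
|E_0|\le Cz,\qquad|\nabla E_0|\le C,\qquad|\nabla^2E_0|\le C(L+|\nabla^2z|).
\end{equation}
Finally let
\[
\nu=hL^5,\qquad s_0=hL^6,\qquad d=hL^{11},\qquad s=z-d,\qquad
\Lambda=\frac1{2s}-\frac{\nu^2\log(1/s)}{s^3}.
\]
Then $s^4\mu=\nu^2(1+\log(1/s))+2\nu^4s^{-2}\log^2(1/s)$. For $s\ge s_0$ this gives $\mu\ge0$, $\Lambda'\le0$ and
\begin{equation}\label{eq:Lambda}
\max\Big\{\frac1{2z},\frac1{4s}\Big\}\le\Lambda\le\frac1{2s},\qquad
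-\mu'-8\Lambda\mu\ge-\frac{(s^4\mu)'}{s^4}\ge\frac{\nu^2}{s^5}.
\end{equation}

\begin{proposition}[Hessian bound]\label{prop:hess}
In both cases {\rm(c)} and {\rm(d)}, for $t\le T$:
\begin{enumerate}
\item the matrix $S=\Lambda PI+\operatorname{sym}\nabla a$ is nonnegative where $s\ge s_0$;
\item if $X$ is late and $z(X)\ge d$, then on the stencil box of $X$
\[
|D^jv|\le CL^{j+2}\,P(X)\,v(X)^{1-j},\qquad2\le j\le6 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. If $S\ge0$ on $\{s\ge2s_0\}$ at time $t$, then {\rm(2)} holds at time $t$.}
Let $r=v(X)$ and $\gamma=P(X)/r$, so that $\gamma\ge c$. If $P(X)\ge L^{-3}$, then (2) follows from
Lemma~\ref{lem:local}. Otherwise let $e$ be the direction of $a(X)$, and set
\[
X_\sigma=(x+\sigma e,t),\qquad\beta(\sigma)=1-a(X_\sigma)\cdot e .
\]
Let $[0,\sigma^*]$ be the largest interval on which $X_\sigma$ is late and $\beta\le1/L$. On it, $Lv\le1$
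by \eqref{eq:sizes}, and $|a-p|\le Ch^2(L/v)^2\le1/L$. Hence $dz/d\sigma\ge1-2/L$. It follows that $\sigma^*$ is
finite, $v\simeq r+\sigma$, and $s\ge(1-2/L)\sigma$.

For $\sigma\le r/L$, Lemma~\ref{lem:local} and \eqref{eq:sizes} give $\beta\le CP(X)$. For larger $\sigma$ we
have $s\ge2s_0$. Since $S_{ee}\ge0$ and $P\le2\beta$,
\[
\beta'\le\Lambda P\le\frac\beta{(1-2/L)\sigma}.
\]
Integrating, and using $(L/h)^{3/L}\le C$, we obtain
\begin{equation}\label{eq:ray}
c\,\eta_e(X_\sigma)\le\beta(\sigma)\le CL\gamma\,(r+\sigma),\qquad0\le\sigma\le\sigma^* .
\end{equation}
Let $\Phi=D^jv$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:along}
|e\cdot\nabla_*\Phi|\le CL^{j+1}\gamma\,(r+\sigma)^{1-j}\qquad\text{in }\cB(X_\sigma).
\end{equation}
At $\sigma^*$ there are two possibilities. Either $\beta=1/L$, and then $1/v\le CL^2\gamma$ by
\eqref{eq:ray}; or $t=v^2/L$, and then $X_{\sigma^*}$ is also early. In both cases Lemma~\ref{lem:local} gives
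$|\Phi|\le CL^{j+1}\gamma r^{2-j}$ in $\cB(X_{\sigma^*})$.

In case (c), integrate \eqref{eq:along} in the direction $e$, starting at any point of the stencil box. This
yields $|\Phi|\le CL^{j+1}\ell\gamma r^{2-j}$, which implies (2). In case (d) the ray is replaced by a random
walk. Since $\cH_h\Phi=0$,
\[
\Phi(\cdot,t')=(\cA+\theta h\,e\cdot\nabla_h)\Phi(\cdot,t'-\tau)-\theta h\,e\cdot\nabla_h\Phi(\cdot,t'-\tau).
\]
The operator in parentheses is the transition operator of a walk with mean step $\theta he$. We
iterate this identity $\lfloor\sigma^*/(\theta h)\rfloor$ times. After $n$ steps put $\sigma=n\theta h$. The
time has decreased by $h\sigma$. By Hoeffding's inequality, outside an event of probability $O(h^\infty)$,
the walk is within $h+h\ell\sqrt n$ of $x+\sigma e$ for all these $n$. Since $r\ge cd\gg hL^3$, it is then in $\cB(X_\sigma)$.
Stopping the walk if it leaves these boxes, and summing \eqref{eq:along}, we get the same bound.

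\emph{Step 2. Early points and the lowest levels.}
At an early point, $|\nabla(qa)|\le C$, and both $|qa|^2$ and $|\nabla y|^2$ are at most
$1+Cy\le(1+q)/2$. Also $\Lambda\ge1/(2y)$ and $q^2\nabla a=q\nabla(qa)-q'\,\nabla y\otimes qa$. Therefore
the eigenvalues of $q^2S$ are at least
\[
\frac{q^2-1}{2y}-q'\,\frac{1+q}2-Cq=\frac{1+q}2\,(1-\alpha)Ly^{\alpha-1}-Cq\ge(c\ell-C)q .
\]
At a late point where (2) holds, $|\nabla a|\le CL^4P/v$. If in addition $s_0\le s\le3s_0$, then
$\Lambda\ge cL^5/v$. So $S$ is uniformly positive at both kinds of points.

\emph{Step 3. There is no first null vector.}
Suppose that $S\ge0$ on $\{s>s_0\}$ up to the time of a late point $X$ with $s\ge2s_0$, and
that $S(X)e=0$. By Step 1, (2) holds at $X$. By Lemma~\ref{lem:local}, the derivatives of order $i$ of $p$
and of $1/(Qq)$ are $O((L/v)^i)$, and those of $\Lambda(z)$ are $O(L^i/s^{i+1})$. Taylor's formula and $s\le Cv$ give
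\begin{equation}\label{eq:errors}
|D^i(a-p)|\le\frac{Ch^2L^{i+5}P}{v^{i+2}}\quad(i\le3),\qquad
|D^iE|+|D^i(S-S_0)|\le\frac{Ch^2L^{i+6}P}{s^{i+3}}\quad(i\le2).
\end{equation}
In particular $P_0=(1+o(1))P>0$. The coefficients of $\cN$ of orders one and zero are $O(L/s)$ and
$O(L^2/s^2)$. So $\cN[S-S_0]$ and the contribution of $E$ to $\mathcal R$ are
\[
O(h^2L^8P/s^5)=o(\nu^2P/s^5).
\]
From $S_{ee}=0$, \eqref{eq:errors} and \eqref{eq:sizes} we get $|\nabla^2z|\ge cP/s\ge c\ell z/s$. By
\eqref{eq:E0}, the rest of $\mathcal R$ is at most $C(z/s^2+L+|\nabla^2z|)$, which is
$o(\Lambda|\nabla^2z|^2)$ because $s\le z=o(1)$. Lemma~\ref{lem:identity} and \eqref{eq:Lambda} now give
\[
0\ge\cN[S]\ge\frac{cP^2}{s^3}+\frac{\nu^2P_0|p|^2}{s^5}-o\Big(\frac{\nu^2P}{s^5}\Big).
\]
This is impossible, since $s\ge\nu$ and $P+|p|^2\ge\frac12$.

\emph{Step 4. Conclusion.}
Let $t_0\in[0,T]$ be the largest time such that (1) holds for $t<t_0$. At $t_0$ we have $S\ge0$ on
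$\{s>s_0\}$, by continuity or, if $t_0=0$, by Step 2. By Steps 1--3, $S(\cdot,t_0)$ is uniformly positive on
$\{s\ge s_0\}$. Indeed, if its least eigenvalue tended to zero along a sequence of points, the
corresponding translates of $v$ and $Q$ would subconverge with the derivatives involved, $h$ being fixed,
and the computation of Step 3 would apply to the limit. If $t_0<T$, uniform continuity shows that $S\ge0$ on
$\{s\ge2s_0\}$ for a slightly longer time. Steps 1 and 2 extend this to $\{s\ge s_0\}$, a contradiction.
So (1) holds up to $T$, and (2) follows from Step 1.
\end{proof}

\section{Convergence of the scheme through singularities}\label{sec:conv}

\subsection{Main result}

\begin{theorem}[Error estimate]\label{thm:main}
Assume {\rm(F)}, {\rm(W)} and {\rm(G)}. There is $h_0>0$, depending only on $N,f,w_0,T$ and a bound for
$\|g\|_{W^{2,\infty}}$, with the following property. Let $0<\ve\le h\le h_0$ and $\delta=h\log^{26}(1/h)$.
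Let $U$ solve \eqref{S}, and let $u^\ve$ solve \eqref{Pe} with initial reactant $Y_0^\ve\ge0$. Then, in
$\R^N\times[0,T]$:
\begin{enumerate}
\item if $Y_0^\ve\ge g^+$ and $U^0\le g-\delta$, then $U^+\le(u^\ve-\ve)^+$;
\item if $Y_0^\ve\le(g-\delta)^+$ and $U^0\ge g$, then $(u^\ve-\ve)^+\le U^+$.
\end{enumerate}
\end{theorem}

Since $g+\lambda$ satisfies (G) for every $\lambda\ge0$, this contains \eqref{eq:intro}. To state the
consequences, let $U_\lambda$ and $u^\ve_\lambda$ have the data $U^0=g+\lambda$ and $Y^\ve_0=(g+\lambda)^+$, and let
$u_\lambda=\limsup_{\ve\to0}u_\lambda^\ve$. We measure the error in the temperature and in the fresh region by
\[
\mathcal E_R(u,\tilde u)=\int_0^T\!\!\int_{B_R}|u-\tilde u|+\big|\mathbf 1_{\{u>0\}}-\mathbf 1_{\{\tilde u>0\}}\big|\,dx\,dt .
\]

\begin{corollary}[Almost every translate]\label{cor:ae}
For all $\lambda\in(0,1)$ outside a countable set, $u_\lambda^\ve\to u_\lambda$ in $L^1_{\rm loc}$ as $\ve\to0$, and
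$\mathcal E_R(U_\lambda^+,u_\lambda)\to0$ as $h\to0$, for every $R$. For almost every $\lambda\in(0,1)$, every $R$
and all small $h$,
\[
\mathcal E_R(U_\lambda^+,u_\lambda)+\sup_{\ve\le h}\mathcal E_R\big(U_\lambda^+,(u^\ve_\lambda-\ve)^+\big)
\le C_{\lambda,R}\,h\log^{26}\frac1h .
\]
\end{corollary}

\begin{proof}
Let $2\delta\le\lambda<1$. Letting $\ve\to0$ in the theorem gives
$u_{\lambda-\delta}\le U_\lambda^+\le u_{\lambda+\delta}$. Using the theorem once more,
\[
u_{\lambda-2\delta}\le U^+_{\lambda-\delta}\le(u_\lambda^\ve-\ve)^+\le U^+_{\lambda+\delta}\le u_{\lambda+2\delta}
\qquad(\ve\le h).
\]
So all the errors in question are at most $m_R(\lambda+2\delta)-m_R(\lambda-2\delta)$, where
$m_R(\lambda)=\mathcal E_R(u_\lambda,0)$. For each integer $R$ this function is nondecreasing. Hence it is
continuous outside a countable set and differentiable almost everywhere.
\end{proof}

\begin{corollary}[Starshaped data]\label{cor:star}
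Assume also that $m\mapsto w_0(mx,m^2t)$ is nondecreasing for $m>0$, and that $g-x\cdot\nabla g\ge c_0>0$ on
$\{g\ge-c_0\}$. Let $U^0=g$, let $u$ be a pointwise limit, along a sequence $\ve\to0$, of the solutions with
$Y_0^\ve=g^+$, and write $u^{[m]}(x,t)=m\,u(x/m,t/m^2)$. Then, for small $h$,
\[
u^{[1-\delta/c_0]}\le U^+\le u^{[1+\delta/c_0]}\qquad\text{in }\R^N\times[0,T].
\]
In particular, if $u$ becomes extinct before $T$, then $U^+$ does too, and the extinction times differ by
$O(\delta)$. If $u$ is Lipschitz with bounded support up to some time $T'>T$, then $\|U^+-u\|_\infty=O(\delta)$ up to time $T$.
\end{corollary}

\begin{proof}
Let $g^{[m]}=mg(\cdot/m)$. Then $\partial_mg^{[m]}\ge c_0$ wherever $g^{[m]}\ge-mc_0$. So
$(g^{[m]})^+\ge(g+\delta)^+$ for $m=1+\delta/c_0$, and $(g^{[m]})^+\le(g-\delta)^+$ for $m=1-\delta/c_0$. The
dilation $(Y^\ve)^{[m]}$ solves \eqref{eq:Y} with $m\ve$ and $w_0(x/m,t/m^2)$ in place of $\ve$ and $w_0$.
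Since $b$ is nondecreasing in $W$, it is a supersolution of \eqref{eq:Y} with $m\ve$ and $w_0$ when $m>1$, and a
subsolution when $m<1$. Apply the comparison principle and \eqref{eq:intro}, and let $\ve\to0$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item \emph{The data.} The set $\{g>0\}$ may be unbounded and its boundary may be singular. Condition (G)
includes every $u_0$ that is $C^{1,1}$ up to the boundary of a bounded $C^{1,1}$ positivity set, with
$0<|\nabla u_0|\le Q$ on that boundary. To see this, extend $u_0$ by negative values, and compose with the
function that vanishes at $0$ and has derivative $\min\{1,(1+Cr)^+\}$.
\item \emph{An enclosure for every datum.} Limits of \eqref{Pe} need not be unique \cite{PY}, so it is natural that
a rate requires a condition on the data. The enclosure does not: two runs of the scheme, from $g-\delta$ and
$g+\delta$, bound every limit solution with datum $g^+$ from below and from above.
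\end{enumerate}
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
We use case (c) of Section~\ref{sec:hess} for (1), and case (d) for (2). Let $(\cH_\#,\nabla_\#)$ be the
operators of the \emph{other} problem: the discrete ones in case (c), and the continuous ones in case (d).
Let $\rho=\bar Qd$. In Steps 1--3 we work in $\{v\ge3\rho\}$, where $z\ge2d$ and $s\simeq z\ge cv/L$.

\emph{Step 1. A corrector for the region where the deficit is small.} Let
\[
V_1=v+\varphi P_0,\qquad\varphi=3hL-\frac{\nu^2\log(1/s)}s .
\]
Then $\varphi=3hL+O(h)$, $|\varphi^{(i)}|\le Ch/s^i$ for $1\le i\le4$, and
\[
0\le\varphi'\le\frac{C\nu^2\ell}{s^2}=o\Big(\frac{\nu^2}{s^3}\Big),\qquad
\varphi''+\frac{2\varphi'}s=-\frac{\nu^2}{s^3}.
\]
Put $\varrho=(t+h^2)^{1/2}$ and $\mathfrak e=h^2L^7P/s^3+h^{3/2}/\varrho^2$. We claim that $P_0=(1+o(1))P$ and
\begin{equation}\label{eq:small}
\begin{gathered}
h^2|D^4v|+h^2|D^4(\varphi P_0)|+|E|+hL|\nabla E|+|S-S_0|\le C\mathfrak e,\\
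h^2|D^3v|+|\nabla(\varphi P_0)|=o(P),
\end{gathered}
\end{equation}
where the derivatives of $v$ and of $\varphi P_0$ may be evaluated anywhere in the stencil box. We use that the
$j$-th derivative of $z$ with respect to $y$ is $O(\min\{1,Ly\}\,y^{1-j})$ for $j\ge2$.

At late points, Proposition~\ref{prop:hess}(2) and Lemma~\ref{lem:local} then give
$|D^ip|\le CL^{i+3}P/v^i$ for $1\le i\le4$. Hence $|D^i(\varphi P_0)|\le ChL^{i+4}P/s^i$. The claim follows from this,
\eqref{eq:errors} and $s\ge hL^{11}$.

At early points $\varrho\le Cv\le CLs$. Lemma~\ref{lem:local} gives $|D^ip|\le CL\varrho^{1-i}$ for $1\le i\le4$, and
$|D^i(a-p)|+\varrho|D^iE|\le Ch^2\varrho^{-1-i}$ for $i\le1$. Hence
\[
|\nabla(\varphi P_0)|\le Ch(P/s+L^2),\qquad|D^4(\varphi P_0)|\le Ch(P/s^4+L^C\varrho^{-3}).
\]
The claim follows again, since $\varrho\ge h$ and $P\ge cLd$.

By \eqref{eq:MP}, \eqref{eq:E0} and $k\le CL$,
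\[
\cH P_0\ge2|\nabla^2z|^2-CL|\nabla^2z|-C-2|\nabla E|\ge-CL^2-2|\nabla E| .
\]
Also $\cH z\ge-C-|E|$, and Proposition~\ref{prop:hess}(1) gives $\nabla^2z\ge-(P_0/(2s)+|S-S_0|)I$. Therefore
\begin{align*}
\cH(\varphi P_0)&=\varphi\,\cH P_0+P_0\big(\varphi'\cH z-\varphi''|p|^2\big)+4\varphi'\nabla^2z(p,p)\\
&\ge\frac{\nu^2P_0}{s^3}\big(|p|^2-o(1)\big)-ChL^3-C\mathfrak e .
\end{align*}
By \eqref{eq:small}, $\cH_\#V_1=\cH(\varphi P_0)+O(\mathfrak e)$. Since $\nu^2=h^2L^{10}$, we conclude that
\begin{equation}\label{eq:V1}
\cH_\#V_1\ge-ChL^3-\frac{Ch^{3/2}}{t+h^2}\qquad\text{where }P_0\le\tfrac12 .
\end{equation}
Where $v\le10\rho$ we have $q\le1+CLd$, and so
\begin{equation}\label{eq:slack}
|\nabla v|\le Qq|p|+Cv\le Q(1-P_0/2)+CLd .
\end{equation}
By the second line of \eqref{eq:small}, the deficit absorbs the errors, and $|\nabla_\#V_1|\le Q+CLd$ there.

\emph{Step 2. A corrector for the region where the deficit is large.} Let $\psi$ be the bounded
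solution, in the whole space or on the whole grid, of
\[
\cH_\#\psi=(\cH_*-\cH_\#)v,\qquad\psi(\cdot,0)=0 .
\]
Then $V_2=v+\psi+hL$ satisfies $\cH_\#V_2=0$ in $\{v\ge3\rho\}$. We claim that $|\psi|\le Ch$ everywhere,
and that $|\nabla_\#\psi|=o(1)$ in $\{v\ge3\rho\}$.

By Taylor's formula, $(\cH_h-\cH)v=\frac\tau2\partial_t^2v_0-\frac{h^2}{12}\sum_i\partial_i^4v_i$, where the $v_i$ are
averages of translates of $v$. If $\cH_\#$ is discrete, we write each of these derivatives as a difference
quotient, at the cost of one of the ten averagings. We then use the identity
$\partial_t^2=(\partial_t-\Delta)(\partial_t+\Delta)+\Delta^2$, or its discrete version. In this way the source
becomes $\cH_\#F_0$ plus a finite sum of terms $h^2\partial^4F$. Here $\partial$ denotes a space derivative, or a
difference quotient if $\cH_\#$ is discrete, and $|F_0|\le Ch$, $|\partial F|\le C$, $|\partial^4F|\le Ch^{-3}$.
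Duhamel's formula and \eqref{eq:kernel} give
\[
|\psi|\le Ch+Ch^2\int_0^\infty\min\{h^{-3},t^{-3/2}\}\,dt\le Ch .
\]
The source is $O(1/h)$ everywhere. By Lemma~\ref{lem:local} it is $O(1+h^2L^3/d^3)$ within a parabolic distance
$hL^2$ of $\{v\ge3\rho\}$. Duhamel's formula over the last time interval of length $\min\{t,h^2L^2\}$ therefore gives
\[
|\nabla_\#\psi|\le C/L+ChL(1+h^2L^3/d^3)+O(h^\infty)=o(1)\qquad\text{in }\{v\ge3\rho\}.
\]
By \eqref{eq:slack} and \eqref{eq:small}, $|\nabla_\#V_2|\le Q$ where $P_0\ge\frac14$ and $v\le10\rho$.

\emph{Step 3. Gluing.} Add $hL^4t+h\log(1+t/h^2)$ to both $V_1$ and $V_2$, keeping the notation. Then
\[
0\le V_i-v\le ChL^4=o(d),\qquad V_1-V_2=(3P_0-1)hL+O(h).
\]
Call $i$ \emph{active} at $(x,t)$ if $V_i=\min\{V_1,V_2\}$ at $(x,t)$ when $\cH_\#$ is continuous, or at
$(x,t+\tau)$ when it is discrete. In one time step $P_0$ changes by $o(1)$. So $P_0\le\frac12$ if $1$ is active,
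and $P_0\ge\frac14$ if $2$ is active. By Steps 1 and 2, there is $\kappa\simeq Ld$ such that, for active $i$,
\begin{equation}\label{eq:active}
\cH_\#V_i\ge hL^3,\qquad\text{and}\qquad|\nabla_\#V_i|\le(1+\kappa)Q\quad\text{if }v\le10\rho .
\end{equation}

\emph{Step 4. The barrier.} Choose a smooth nonincreasing function $\omega$ that equals $1-\kappa$ on
$(-\infty,4\rho]$ and $\kappa$ on $[5\rho,\infty)$, with $|\omega'|\le C\ell\omega/d$. Define the convex function $\Psi$ by
$\Psi'=1-\kappa-\omega$ and $\Psi(7\rho)=0$. Let $Z_i=\Psi(V_i)$ in $\{v\ge3\rho\}$. Both functions equal the
constant $\Psi(4\rho)$ where $v\le\frac72\rho$, and we extend them by this constant. Let $Z=\min\{Z_1,Z_2\}$. Then
\begin{equation}\label{eq:Zsize}
Z\ge(1-2\kappa)(v-7\rho),\qquad Z^+\le(v-6\rho)^+ .
\end{equation}
In particular $Z^-\le Cd$ and $Z(\cdot,0)\ge g^+-CLd\ge g^+-\delta$, because $\delta=L^2d$.

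Each $V_i$ oscillates by at most $ChL$ on a stencil, so $\omega(V_i)$ changes there by a factor $1+o(1)$.
In the discrete case $\Psi(\cA V_i)-\cA\Psi(V_i)\ge-C(hL)^2\sup\Psi''$, with the supremum over the range
of the stencil. Write $\omega=\omega(V_i)\ge\kappa$, with $\omega=1-\kappa$ where $v<3\rho$. By \eqref{eq:active}
and the chain rule, we have for active $i$ (for either $i$ if $v<3\rho$):
\begin{itemize}
\item[(A)] if $v\le6\rho$, then $Z_i\le-\rho/2$, $\ |\nabla_\#Z_i|\le(1-\omega/2)Q$, and $\cH_\#Z_i\ge-CL^3\omega/d$;
\item[(B)] if $6\rho\le v\le10\rho$, then $|\nabla_\#Z_i|\le(1-\kappa)Q$ and $\cH_\#Z_i\ge hL^3/2$;
\item[(C)] if $v\ge10\rho$, then $Z_i\ge\rho$ and $\cH_\#Z_i\ge hL^3/2$.
\end{itemize}
The bounds on the values of $Z_i$ also hold one time step later.

\emph{Step 5. Proof of {\rm(1)}.} We check that, for active $i$,
\[
\cH_hZ_i\ge\frac1h\,\chi\Big(\frac{Z_i(\cdot,t+\tau)}h\Big)\big(|\nabla_hZ_i|-Q\big).
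\]
In (A), $\chi\ge\frac12$, so the right-hand side is at most $-c\omega/h$, and $L^3/d=o(1/h)$. In (B) the
right-hand side is nonpositive, and in (C) it vanishes. Since $U^0\le Z(\cdot,0)$, Lemma~\ref{lem:comp} gives
$U\le Z$ at all nodes, by induction. By \eqref{eq:Zsize} and \eqref{eq:holder}, $U^+\le(Y-5\rho)^+$
everywhere. Finally $Y\le Y^\ve=u^\ve+\ve w_0$ by comparison, and $\ve=o(\rho)$. This proves (1).

\emph{Step 6. Proof of {\rm(2)}.} By Lemma~\ref{lem:comp} we may assume $U^0=g$. For active $i$, the right-hand side of
\eqref{eq:basic} with $Z_i$ is nonnegative. Indeed, $\ve+Z_i^-\le Cd=o(\kappa)$, and so:
\begin{itemize}
\item in (A), where $\Theta_\xi\le C\Theta_{\xi\xi}$, it is at least $\Theta_{\xi\xi}(c\omega/\ve-CL^3\omega/d-C\ve)\ge0$;
\item in (B) both of its terms are nonnegative;
\item in (C) the first term is positive and $\Theta_{\xi\xi}=0$.
\end{itemize}
Thus $\bar Y=\ve\Theta(Z/\ve,w_0)$ is touched from above, at every point, by a smooth function that satisfies
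the supersolution inequality at that point. So it is a bounded viscosity supersolution of \eqref{eq:Y}. At $t=0$,
$\bar Y\ge Z^+\ge(g-\delta)^+\ge Y_0^\ve$. Hence $Y^\ve\le\bar Y\le\max\{Z,\ve(1+w_0)\}$, and
\[
(u^\ve-\ve)^+\le Z^+\le(v-6\rho)^+\le U^+ .
\]
This completes the proof. \qed

\section{Conclusions}

A monotone scheme on a fixed grid, with a layer a few cells wide, reproduces the high activation
energy limit up to a shift of the data of size $h\log^{26}(1/h)$ (Theorem~\ref{thm:main}). This holds in every
dimension, for a perturbation $w_0$ that need not be constant, and however the front evolves. The
reason is that the solution can be rough only where its gradient falls below the critical value, by an amount
that pays for the truncation error (Proposition~\ref{prop:hess}).

The result is asymptotic. We have not tried to reduce the exponent of the logarithm, the threshold $h_0$
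given by the proof is very small, and we prove no matching lower bound. Among the questions left open
are: (i) whether the logarithm can be removed; (ii) data whose slope exceeds $Q$ on the initial front, which
produce an initial layer; (iii) an estimate that is also uniform for $\ve\gg h$; and (iv) Lewis numbers
different from one, for which the comparison principle is not available.

\end{document}
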